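# Nonlinear Landau damping for the filtered Hermite method, uniformly in the resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Wang proved that the filtered Hermite method for the Vlasov–Poisson system damps one special complex perturbation of the Maxwellian. Their decay rate and admissible amplitude depend in an unspecified way on the number $M$ of Hermite modes. We prove damping for general small analytic data, with constants independent of $M$, at every rate below the Landau rate. For a filter of order $p$, the error in the electric field is $O(M^{1/2-p}e^{-\gamma t})$ for all times. The threshold for the rate and the order in $M$ are optimal. We also determine the size of the two spectral gaps introduced by Cai and Wang.

## 1. Introduction

### The method

Let $x\in\mathbb R/(2\pi/k_0)\mathbb Z$, with normalized measure, and consider
$$\partial_tf+v\partial_xf+E\partial_vf=0,\qquad \partial_xE=\rho:=\int f\,dv-1,\qquad \int E\,dx=0. \tag{VP}$$
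Write $f=\mu\,(1+\sum_n u^{(n)}He_n)$, where $\mu$ is the standard Gaussian and $He_n$ are the normalized Hermite polynomials. We regard the coefficients as a vector $u\in\ell^2$, with basis $e_0,e_1,\dots$. Put
$$a^*e_n=\sqrt{n+1}\,e_{n+1},\qquad N=a^*a,\qquad X=a+a^*.$$
Let $\Pi$ be the projection onto $n\le M$, and let $A=\Pi X\Pi$ and $B=\Pi a^*$. The filtered Hermite method of [1] is
$$\partial_tu+A\partial_xu+Du=Ee_1+EBu,\qquad \partial_xE=\rho^M:=\langle u,e_0\rangle,\qquad u(0)=\Pi u^{\rm in}, \tag{1.1}$$
where $E$ has mean zero and
$$D=\nu P(N),\qquad \nu=\beta M^{1/2-p},\qquad \beta>0 .$$
Here $P$ is any monic real polynomial of degree $p\ge1$ with $P(0)=0$ and $P\ge0$ on $\mathbb N$. The exponential filter of [1] is $P(n)=n^p$, and the experiments there use $p=36$, $\beta=72$. Hypercollisions such as $P(n)=n(n-1)(n-2)$ are also covered.

For $k\in k_0\mathbb Z$, we write $g_k$ for the Fourier coefficient of $g$ and $g_{k,n}$ for its $n$th component. We set $g_{\ne}=g-g_0$. Unmarked norms are $L^2$ or $\ell^2$ norms, or the associated operator norms.

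Let $Z(\zeta)=\int_0^\infty se^{-s^2/2-\zeta s}ds$. It is classical [13] that, for $y>0$, the function $y+Z$ has zeros, all with negative real part. The Landau rate is
$$\gamma_L=-k_0\max\{\operatorname{Re}\zeta:\ k_0^2+Z(\zeta)=0\}>0 .$$

### Previous results

Consider the matrices $L_k=-ikA-D$ and $L_k+(ik)^{-1}e_1e_0^{\mathsf T}$ on $\mathbb C^{M+1}$. Let $-\lambda^{(0)}_M$ and $-\lambda^{(1)}_M$ be the respective suprema, over $k\neq0$, of the real parts of their eigenvalues.

* Cai and Wang [1] proved that $\lambda_M^{(0)},\lambda_M^{(1)}>0$ for fixed $M$ and any diagonal filter that damps the last mode. They proved exponential decay for (1.1) with the datum $\epsilon e^{ik_0x}e_0$, for $\epsilon$ small depending on $M$. This datum makes the system triangular in $k$; the real benchmark $\epsilon\cos(k_0x)e_0$ is not covered. They argued formally that the filter preserves the Landau rate. See [2] for a numerical study.
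* Cai, Blaustein, Xiong and Filbet [3, Theorem 4.1] treat $P(n)=n$, including a spatial discretization. For $\nu\le1$, data of $L^2$ size $c\nu$ decay at rate $c\nu$, with $c$ independent of $M$. Both the size and the rate vanish as $\nu\to0$.
* Convergence theorems for variants of the collisionless Hermite method [4, 5, 6] concern bounded time intervals.
* With continuous velocity, nonlinear Landau damping is known for (VP) [7, 8], uniformly for weak Fokker–Planck collisions [9, 10], and for time splittings of the Vlasov–HMF model [11]. These problems have no velocity truncation, which is the cause of recurrence.

### New results

**Theorem 1.** *Let $0<\gamma<\gamma_L$ and $q>1$. There are positive constants $R,K,C,\epsilon_0,M_0$, depending only on $\gamma,q,k_0,P,\beta$, with the following property. Let $u^{\rm in}$ be real or complex, with $u^{\rm in}_{0,0}=0$ and*
$$\epsilon:=\Big(\sum_{k,n}e^{2R|k|}q^{2n}|u^{\rm in}_{k,n}|^2\Big)^{1/2}\le\epsilon_0 .$$
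*Then (VP) has a global smooth solution with this datum; call its density perturbation $\rho$. For every $M\ge M_0$, the solution of (1.1) is global, and for all $t\ge0$:*

(a) $\|\rho^M(t)\|\le C\epsilon e^{-\gamma t}$;

(b) $\|\rho^M(t)-\rho(t)\|\le C\epsilon M^{1/2-p}e^{-\gamma t}$;

(c) $\|u(t)\|\le C\epsilon$, *and* $\|u_{\ne}(t)\|\le\epsilon e^{-\gamma t}$ *when* $t\ge K\sqrt M$.

*For $\gamma\le\gamma_L/3$ one can take $R=C(k_0,P,\beta)\gamma^2$. Thus every radius of analyticity gives some rate independent of $M$.*

Since $\|E\|_\infty\le C\|\rho\|$, (a) and (b) also hold for the fields in $L^\infty$. For real data, the solution of (VP) is the unique classical one.

**Theorem 2.** *As $M\to\infty$,*
$$c\sqrt M\le\lambda^{(0)}_M\le C\sqrt M,\qquad \lambda^{(1)}_M=\gamma_L+O(M^{1/2-p}).$$

**Theorem 3.** *Take $u^{\rm in}=\epsilon'e^{ik_0x}e_0$ with $\epsilon'>0$ small. Then (a) cannot hold uniformly in $M$ for any $\gamma>\gamma_L$. Moreover, $\sup_t\|\rho^M(t)-\rho(t)\|\ge c\epsilon'M^{1/2-p}$ for large $M$.*

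To my knowledge, Theorem 1 is the first result on nonlinear Landau damping, or on convergence for all times, that is uniform in the resolution of a velocity discretization of (VP). As in [1], $t$ and $x$ remain continuous.

There are two obstacles. The truncation destroys the commutation relations on which proofs of Landau damping rest, and the nonlinearity has $\|B\|=\sqrt M$. We first prove damping for the filtered equation without truncation (§4). Up to time $T=K\sqrt M$, its solution satisfies (1.1) with an error $e^{-c\sqrt M}$. A weak norm shows that errors grow by at most a factor $Ce^{C\sqrt{\epsilon M}}$ in that time (§5). After time $T$, the spectral gap of size $\sqrt M$ takes over (§§3, 6).

Section 4 adapts the method of Grenier, Nguyen and Rodnianski [8], with a time-dependent Gaussian weight as in [5, 9]. Section 3 uses Agmon weights and a Mourre-type commutator. The norm in §5 is inspired by the stability estimates of Loeper and Iacobelli [12].

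Constants $c,C>0$ never depend on $M,\nu,k,t$ or the datum. Throughout, $M$ is large and $\epsilon$ is small. We write $\langle s\rangle=\sqrt{1+s^2}$, and a hat denotes the Laplace transform in time.

## 2. Linear estimates without truncation

In this section $\nu\ge0$ is arbitrary. Let $Y=\frac i2(a^*-a)$. Then
$$[X,Y]=i,\qquad a^*=X/2-iY,\qquad N=X^2/4+Y^2-1/2 .$$
Identifying $e_n$ with $He_n\sqrt\mu$ gives $X=v$ and $Y=-i\partial_v$. After a Fourier transform in $v$, we have $Y=\eta$ and $X=i\partial_\eta$.

A product $\mathcal W$ of $j$ factors $a,a^*$ is a weighted shift, and for $q>1$,
$$\|\mathcal We_n\|^2\le(n+1)\cdots(n+j)\le j!\,q^{2n}(1-q^{-2})^{-j}. \tag{2.1}$$
Expand the exponentials in power series and use $(i+2j)!\le3^{i+2j}\,i!\,j!^2$. This gives $\theta(q)>0$ such that
$$\|e^{\Lambda|Y|}e^{\theta X^2}g\|\le C_{\Lambda,q}\|q^Ng\|\qquad(\Lambda\ge0,\ 0\le\theta\le\theta(q)). \tag{2.2}$$
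Also $\|Y^j\Pi\|\le(M+j)^{j/2}\le(2M)^{j/2}+(2e)^{j/2}\sqrt{j!}$. Since $\sum s^j/\sqrt{j!}\le\sqrt2e^{s^2}$, it follows that
$$\|e^{\Lambda|Y|}\Pi\|\le6e^{6\Lambda\sqrt M}\qquad(0\le\Lambda\le\sqrt M). \tag{2.3}$$
The operator $X^je^{-\theta X^2}$ is convolution in $\eta$ with a derivative of a Gaussian. So, for $\Lambda$-Lipschitz $\phi$ and $0<\theta\le1$,
$$\|e^{\phi(Y)}X^je^{-\theta X^2}g\|\le C_{\Lambda,j}\theta^{-j/2}\|e^{\phi(Y)}g\|. \tag{2.4}$$

Let $\mathcal E=\{g:\|q^Ng\|<\infty\text{ for all }q\}$. Consider a finite linear system $\dot g=-Dg+\mathcal L(t)g$, where the entries of $\mathcal L$ are combinations of $a,a^*$ with continuous coefficients. By (2.1), the $j$th term of its Dyson series around $e^{-tD}$ is $O((Ct)^j/\sqrt{j!})$ in each norm of $\mathcal E$. Such systems are therefore globally solvable in $\mathcal E$, which justifies the computations below.

In particular, $S_k(t)=e^{t(-ikX-D)}$ preserves $\mathcal E$. It is a contraction on $\ell^2$, and $S_k^*=S_{-k}$.

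**Lemma 4.** *There is $\theta_*>0$ with the following property. Let $\phi$ be real and smooth, with bounded derivatives of every positive order, and $|\phi^{(j)}|\le\Lambda^j$ for $1\le j\le p$. If $0\le\theta\le\theta_*$ and $W=e^{\phi(Y)}e^{\theta X^2}$, then*
$$\operatorname{Re}\langle WP(N)g,Wg\rangle\ge-C(1+\Lambda^{2p})\|Wg\|^2\qquad(g\in\mathcal E).$$

*Proof.* Put $H=Wg$ and $\|H\|_j=\|(N+1)^{j/2}H\|$. We have
$$WXW^{-1}=X-i\phi',\qquad WYW^{-1}=Y+2i\theta(X-i\phi').$$
Thus $WP(N)W^{-1}-P(N)$ is a finite combination of words of length at most $2p$ in $X,Y,\phi'$. Each word contains $\phi'$ or has a coefficient $O(\theta)$.

In the quadratic form, split each word into two halves of length at most $p$. In each half, move the derivatives of $\phi$ to the left using $[X,\phi^{(j)}]=i\phi^{(j+1)}$. A half applied to $H$ then has norm at most $C\sum_{j\le p}\Lambda^j\|H\|_{p-j}$. The term $j=0$ is absent if that half contains $\phi'$.

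For $j\ge1$ and any $\delta>0$, Young's inequality gives $\Lambda^j\|H\|_{p-j}\le\delta\|H\|_p+C_\delta\Lambda^p\|H\|$. For small $\theta_*$, the total error is therefore at most $\frac12\|H\|_p^2+C\Lambda^{2p}\|H\|^2$. Finally, $\langle P(N)H,H\rangle\ge\frac12\|H\|_p^2-C\|H\|^2$. ∎

Since $Y+kt$ and $X$ commute with $\partial_t+ikX$, the lemma gives
$$\|e^{\phi(Y+kt)}e^{\theta X^2}S_k(t)g\|\le e^{C(1+\Lambda^{2p})\nu t}\|e^{\phi(Y)}e^{\theta X^2}g\|. \tag{2.5}$$
For $k\ne0$, define
$$\varphi_k(t)=S_{-k}(t)e_0,\qquad \kappa^\nu_k(t)=(ik)^{-1}\langle e_1,\varphi_k(t)\rangle .$$
Then $\langle S_k(t)g,e_0\rangle=\langle g,\varphi_k(t)\rangle$ and $\kappa_k^0(t)=-te^{-k^2t^2/2}$.

Fix $\Lambda$, and let $\nu t$ range over a fixed bounded interval. By (2.5) and (2.4),
$$\|e^{\Lambda|Y-kt|}\varphi_k(t)\|\le C,\qquad \|e^{\Lambda|Y-kt|}a\varphi_k(t)\|\le C\langle kt\rangle . \tag{2.6}$$
Duhamel's formula gives
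$$\kappa_k^\nu(t)-\kappa_k^0(t)=-\frac{\nu}{ik}\int_0^t\langle P(N)e^{-iksX}e_1,\varphi_k(t-s)\rangle\,ds .$$
Here $\|e^{\Lambda|Y+ks|}P(N)e^{-iksX}e_1\|\le C\langle ks\rangle^{2p}$, and $|kt|\le|\eta+ks|+|\eta-k(t-s)|$. As $\Lambda$ is arbitrary, we obtain in the same range
$$|\kappa_k^\nu(t)-\kappa_k^0(t)|\le C\nu e^{-\Lambda|k|t}. \tag{2.7}$$

**Lemma 5.** *For $y>0$, the zeros of $y+Z$ are simple. Let $0<\lambda_1<\gamma_L/k_0$ and $k\neq0$. Then $|k^2+Z(\zeta)|\ge ck^2$ for $\operatorname{Re}\zeta\ge-\lambda_1$. The solution of $\rho=\kappa^0_k*\rho+\sigma$ is $\rho=\sigma+\Gamma_k*\sigma$, where $|\Gamma_k(t)|\le Ce^{-\lambda_1|k|t}$.*

*Proof.* Two integrations by parts give $Z=O(\langle|\zeta|\rangle^{-2})$ on every right half-plane.

Let $I(\zeta)=\int_0^\infty e^{-s^2/2-\zeta s}ds$. Then $Z=1-\zeta I$ and $I'=-Z$. At a zero of $y+Z$ this gives $-Z'=(1+y)/\zeta+y\zeta$, which has negative real part. So the zero is simple, and $\operatorname{Re}(d\zeta/dy)=\operatorname{Re}(-1/Z')<0$.

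As $y$ decreases from $k^2$ to $k_0^2$, each zero therefore moves to the right. It stays bounded because $|Z|\ge k_0^2$ along its path, so it can be continued to $y=k_0^2$. Hence all zeros of $k^2+Z$ have $\operatorname{Re}\zeta\le-\gamma_L/k_0$. The decay of $Z$ now gives the lower bound.

Finally, $\hat\Gamma_k(\omega)=-Z/(k^2+Z)$, evaluated at $\omega/|k|$. Invert this transform on the line $\operatorname{Re}\omega=-\lambda_1|k|$. ∎

## 3. The truncated transport semigroup

Now $\nu=\beta M^{1/2-p}$. There is $c_0>0$ such that
$$\|D\Pi\|\le C\sqrt M,\qquad \nu P(n)\ge c_0\max(\sqrt M,\sqrt{n+1})\quad(n\ge M/5). \tag{3.1}$$
Let $Q$ be the projection onto $n\ge M/5$. For $0<b\le1$, define the diagonal weight
$$\psi=b\min\{(N-M/4)_+,\,M/4\}.$$
The antisymmetric part of $e^\psi Xe^{-\psi}$ has entries $\pm\sqrt{n+1}\sinh(\psi(n+1)-\psi(n))$. Hence
$$|\operatorname{Re}\langle ie^\psi Xe^{-\psi}g,g\rangle|\le3b\sqrt M\|Qg\|^2. \tag{3.2}$$

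**Proposition 6.** *Let $S_k^M(t)=e^{tL_k}$ and $\tau_k=27\sqrt M/|k|$. For all $k\ne0$,*
$$\|S^M_k(t)\|\le e^{-c\sqrt Mt}\quad(t\ge\tau_k),\qquad \|S_k^M(t)e_0-S_k(t)e_0\|\le Ce^{-cM/|k|}\quad(t\le\tau_k).$$

*Proof.* Put $m=M/|k|$ and $t_1=\sqrt M/|k|$. Let $u(t)=S_k^M(t)u(0)$ with $\|u(0)\|=1$. The norm $\|u(t)\|$ is nonincreasing.

*Step 1: the high Hermite modes.* Take $b=c_1/|k|$ with $c_1=\min(k_0,c_0/6)$, and put $g=e^\psi u$. By (3.1) and (3.2),
$$\tfrac{d}{dt}\|g\|^2\le-c_0\sqrt M\|Qg\|^2\le-c_0\sqrt M(\|g\|^2-1).$$
Since $\|g(0)\|^2\le e^{c_1m/2}$, we get $\|g(t)\|^2\le2$ for $t\ge t_1$. At those times, the part of $u$ in $n\ge M/2$ has norm at most $2e^{-c_1m/4}$.

Let $\chi=\min\{1,(4-5N/M)_+\}$. The matrix $[X,\chi]$ has norm $O(M^{-1/2})$ and is supported in $M/2\le n<M$. Also $(\partial_t+ikX+D)\chi u=ik[X,\chi]u$. Therefore
$$\|u(t)-S_k(t-t_1)\chi u(t_1)\|\le Ce^{-c_1m/4}\qquad(t_1\le t\le\tau_k). \tag{3.3}$$
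If $u(0)=e_0$, then $\|g(0)\|=1$, and the argument works with $0$ in place of $t_1$. This proves the second assertion.

*Step 2: large $m$.* Apply (2.5) with $\phi(\eta)=\Lambda\eta\operatorname{sgn}k$ and $\theta=0$. With (2.3), this gives
$$\|\Pi S_k(t)\Pi\|\le36\exp\big(12\Lambda\sqrt M-\Lambda|k|t+C\nu(1+\Lambda^{2p})t\big).$$
Take $\Lambda=c_2\sqrt M/|k|$ with $c_2\le k_0$ small. Since $\nu\Lambda^{2p}\le\beta\sqrt M(c_2/k_0)^{2p}$, we have $C\nu(1+\Lambda^{2p})\le\Lambda|k|/2$. Hence $\|\Pi S_k(26t_1)\Pi\|\le36e^{-c_2m}$. Together with (3.3), this gives $\|u(\tau_k)\|\le e^{-cm}$ whenever $m$ exceeds a fixed constant $m_0$.

*Step 3: $m\le m_0$.* Let $\Delta=1-\|u(\tau_k)\|^2=2\int_0^{\tau_k}\langle Du,u\rangle\,dt$. By (3.1),
$$\int_0^{\tau_k}\|Qu\|^2dt\le C\Delta/\sqrt M,\qquad\int_0^{\tau_k}\|Du\|^2dt\le C\sqrt M\Delta .$$
The Hermitian matrix $\tilde Y=\chi Y\chi$ has norm at most $\sqrt M$. On $\mathbb C^{M+1}$,
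$$i[A,\tilde Y]=-\chi^2+i[X,\chi]Y\chi+i\chi Y[X,\chi]=-\mathrm{Id}+Q\,O(1)\,Q.$$
Integrate the identity
$$\tfrac d{dt}\langle\tilde Yu,u\rangle=k\langle i[A,\tilde Y]u,u\rangle-2\operatorname{Re}\langle Du,\tilde Yu\rangle$$
over $[0,\tau_k]$ and divide by $\sqrt M$. We obtain
$$27(1-\Delta)\le2+C\Delta/m+C\sqrt{m\Delta}.$$
Since $m\le m_0$, this forces $\Delta\ge cm$.

Thus $\|S_k^M(\tau_k)\|\le e^{-cm}$ for every $k\ne0$. Iterating, with $m/\tau_k=\sqrt M/27$, proves the first assertion. ∎

In particular,
$$\|S^M_{-k}(t)e_0-\mathbf 1_{t\le\tau_k}\varphi_k(t)\|+\mathbf 1_{t>\tau_k}|\kappa_k^0(t)|\le Ce^{-c\sqrt Mt}\qquad(t\ge0,\ k\ne0). \tag{3.4}$$

## 4. The nonlinear equation without truncation

Fix the parameters
$$\gamma_1=\min\Big(2\gamma,\frac{\gamma+\gamma_L}2\Big),\qquad\lambda=\frac{\gamma_1}{k_0},\qquad K=\frac{90\lambda}{\gamma_1-\gamma},\qquad T=K\sqrt M,\qquad R=\frac{3(28\gamma_1K)^2}{c_0}.$$
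Note that $\tau_k\le T$ and $\nu T\le\beta K$. If $\gamma\le\gamma_L/3$, then $K=180/k_0$ and $R=C\gamma^2$, as claimed in Theorem 1.

We study
$$\partial_tU+X\partial_xU+DU=Ee_1+Ea^*U,\qquad\partial_xE=\langle U,e_0\rangle,\qquad U(0)=u^{\rm in}, \tag{4.1}$$
for $\nu=\beta M^{1/2-p}$ and for $\nu=0$, on the interval $\nu t\le\beta K$. For $\nu=0$ this is (VP) on $[0,\infty)$.

Fix $\lambda_1\in(\lambda,\gamma_L/k_0)$. Choose $z_0>0$ with $2z_0<\min\{1,\theta_*,\theta(q),\lambda_1-\lambda,R/2\}$, and set
$$z(t)=z_0(1+t)^{-1/2},\qquad\vartheta(t)=z_0+z(t),$$
$$w_k(t,\xi)=(1+k^2+\xi^2)^{3/2}\exp\big((\lambda+z(t))\langle\xi\rangle+(R/2+z(t))|k|\big).$$
Define
$$G_k[g](t)=\|w_k(t,Y+kt)e^{\vartheta(t)X^2}g_k\|,\qquad F_k[\rho](t)=w_k(t,kt)|\rho_k|,$$
and let $G[g]$ and $F[\rho]$ be their $\ell^2$ norms in $k$. Below, $\rho$ always has mean zero and $E_k=\rho_k/(ik)$.

Each $\xi$-derivative of $\log w_k$ is bounded uniformly in $k$ and $t$. Moreover, $w_k(t,\xi)\le Cw_l(t,lt)w_{k-l}(t,\xi-lt)$. By the Cauchy–Schwarz and Young inequalities,
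$$\sum_lw_l(t,lt)|E_l|\le CF[\rho],\qquad G[Eg]\le CF[\rho]G[g]. \tag{4.2}$$
By (2.4), (2.6) and the Lipschitz bound on $\log w_j$,
$$|\langle g_j,\varphi_k(\tau)\rangle|+\frac{|\langle g_j,a\varphi_k(\tau)\rangle|}{\langle k\tau\rangle}\le\frac{C\,G_j[g](s)}{w_j(s,js+k\tau)}. \tag{4.3}$$

For $k\neq0$ and $s\le t$ we have $w_k(t,kt)e^{-\lambda_1|k|(t-s)}\le Ce^{-c(t-s)}w_k(s,ks)$. Apply Lemma 5 and absorb the error (2.7). For each fixed real $j$ and small $\nu$, this gives
$$\rho_k=\kappa_k^\nu*\rho_k+\sigma_k\quad\Longrightarrow\quad\sup_{s\le t}\langle s\rangle^jF[\rho](s)\le C\sup_{s\le t}\langle s\rangle^jF[\sigma](s). \tag{4.4}$$

Until the last step of this section, we project all equations and data onto $|k|\le J$, and all Fourier coefficients lie in $\mathcal E$. No constant depends on $J$.

**Lemma 7.** *Suppose that $\sup_t\langle t\rangle^3F[\rho](t)$ is sufficiently small and $\partial_tg+X\partial_xg+Dg=Ea^*g+\sigma$. Then*
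$$G[g](t)\le CG[g](0)+C\int_0^tG[\sigma](s)\,ds.$$

*Proof.* Put $H_k=w_k(t,Y+kt)e^{\vartheta X^2}g_k$ and $\Omega_k=|k|+\langle\eta+kt\rangle$, and let
$$\mathcal D=\sum_k\big(\|\Omega_k^{1/2}H_k\|^2+\|XH_k\|^2\big)\ge G[g]^2.$$
With $\phi=\log w_k$, we have $\operatorname{Re}\langle(X-i\phi')^2H_k,H_k\rangle=\|XH_k\|^2-\|\phi'H_k\|^2$. So the time derivatives of $z$ and $\vartheta$ contribute at most $-|\dot z|\mathcal D+C|\dot z|G^2$ to $\frac12\frac d{dt}G^2$. By Lemma 4, the filter contributes at most $C\nu G^2$.

For the force term, use $e^{\vartheta X^2}a^*e^{-\vartheta X^2}=(\frac12+2\vartheta)X-iY$. The convolution estimate behind (4.2) bounds the $X$ part by $CF[\rho]\mathcal D$. Since $|\eta|\le(1+t)\Omega_k^{1/2}\Omega_{k-l}^{1/2}$, it bounds the $Y$ part by $C\langle t\rangle F[\rho]\mathcal D$. Both are absorbed, because $|\dot z|\ge c\langle t\rangle^{-3/2}$.

Thus $\dot G\le C(|\dot z|+\nu)G+G[\sigma]$, and Grönwall's inequality applies. ∎

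**Lemma 8.** *For $k\ne0$, let $\mathcal N_k[\rho,g](t)=\int_0^t\sum_{l\ne0}E_l(s)\langle g_{k-l}(s),a\varphi_k(t-s)\rangle\,ds$. Then*
$$\langle t\rangle^3F[\mathcal N](t)\le C\int_0^t\langle t-s\rangle^{-2}\langle s\rangle^3F[\rho](s)\,G[g](s)\,ds .$$

*Proof.* Put $y=|k|(t-s)$. By (4.3), (4.2) and Young's inequality, it suffices to show that
$$\mathcal K:=\frac{\langle t\rangle^3}{\langle s\rangle^3}\,\frac{\langle y\rangle\,w_k(t,kt)}{w_l(s,ls)\,w_{k-l}(s,kt-ls)}\le C\langle t-s\rangle^{-2}.$$
The triangle inequality and $z(s)-z(t)\ge|\dot z(t)|(t-s)$ give
$$\mathcal K\le C\frac{\langle t\rangle^3}{\langle s\rangle^3}\langle y\rangle e^{-cy\langle t\rangle^{-1/2}}\big(\langle ls\rangle^{-3}+\langle kt-ls\rangle^{-3}\big).$$
If $y\ge k_0t/4$, the exponential factor gives $\mathcal K\le C\langle t\rangle^{-2}$.

Otherwise $s>3t/4$ and $y\le k_0s/3$, so $|ls|\ge y$. Also $|kt-ls|\ge y$: equality holds if $l=k$, and $|kt-ls|\ge k_0s-y$ if $l\ne k$. Hence $\mathcal K\le C\langle y\rangle^{-2}$. ∎

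**Proposition 9.** *On $\nu t\le\beta K$, equation (4.1) has a solution $U^\nu$, with density $\rho^\nu$, such that*

(i) $G[U^\nu](t)+\langle t\rangle^3F[\rho^\nu](t)\le C\epsilon$;

(ii) $\|\rho^\nu(t)-\rho^0(t)\|\le C\nu\epsilon\langle t\rangle^{4p+1}e^{-\gamma_1t}$.

*For $\nu=\beta M^{1/2-p}$ it also satisfies*

(iii) $\|\partial_x\langle U^\nu(t),e_{M+1}\rangle\|\le C\epsilon e^{-3\gamma_1T}$ *for* $t\le T$;

(iv) $\|a^*V(s)\|+\|e^{\lambda|Y|}V(s)\|\le C\epsilon$ *for all $s\ge0$, where $V(s)=e^{-sD}U^\nu_0(T)$.*

*Proof.* With the cutoff $J$, the linear theory of §2 and a contraction in $E$ give a local solution in $\mathcal E$. It continues as long as $E$ stays bounded.

(i) By (2.2), $G[U](0)\le C\epsilon$. Let $\mathcal F(t)=\sup_{s\le t}\langle s\rangle^3F[\rho^\nu](s)$. As long as $\mathcal F\le\sqrt\epsilon$, Lemma 7 with $\sigma=Ee_1$ gives $G[U]\le C(\epsilon+\mathcal F)$. By Duhamel's formula,
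$$\rho^\nu_k=\kappa_k^\nu*\rho_k^\nu+\langle u^{\rm in}_k,\varphi_k(t)\rangle+\mathcal N_k[\rho^\nu,U].$$
By (4.3), the middle term has $F$-norm at most $C\epsilon e^{-c\sqrt t}$. Now (4.4) and Lemma 8 give $\mathcal F\le C\epsilon+C(\epsilon+\mathcal F)\mathcal F$. A continuity argument proves (i).

(ii) Let $F',G'$ be defined with $z(t)/2$ in place of $z(t)$. All the preceding estimates hold for these norms. If $\mathcal W$ is a word of length $j$ in $X,Y$, then
$$G'[\mathcal Wg]\le C\langle t\rangle^{2j}G[g]. \tag{4.5}$$
To see this, commute the Gaussian weight through $\mathcal W$. This produces terms $Y^iX^{i'}e^{-zX^2/2}e^{\vartheta X^2}g$ with $i+i'\le j$. Then use $|\eta|^ie^{-z\Omega_k/2}\le C(\langle t\rangle/z)^i$ and (2.4).

The difference $\tilde U=U^\nu-U^0$ vanishes initially and solves
$$(\partial_t+X\partial_x+D)\tilde U=E^\nu a^*\tilde U+\tilde Ee_1+\tilde Ea^*U^0-DU^0 .$$
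Put $j=4p+1$ and $\tilde{\mathcal F}(t)=\sup_{s\le t}\langle s\rangle^{-j}F'[\tilde\rho](s)$. Lemma 7, (4.2) and (4.5) give
$$G'[\tilde U](t)\le C(\tilde{\mathcal F}+\nu\epsilon)\langle t\rangle^{j+3}.$$
The density difference satisfies
$$\tilde\rho_k=\kappa_k^\nu*\tilde\rho_k+\mathcal N_k[\rho^\nu,\tilde U]+\mathcal N_k[\tilde\rho,U^0]-\int_0^t\langle DU^0_k(s),\varphi_k(t-s)\rangle\,ds.$$
By (4.3) and (4.5), the last term has $F'$-norm at most $C\nu\epsilon\langle t\rangle^j$. Lemma 8 and (4.4) give $\tilde{\mathcal F}\le C\nu\epsilon+C\epsilon\tilde{\mathcal F}$. This proves (ii).

(iii) Use the weight $\psi$ of §3 with $b=28\gamma_1K/\sqrt M$, and put $k_*=c_0/(6b)$. Then $\max\psi=7\gamma_1T=Rk_*/2$. Let $g=e^\psi U^\nu$. For large $M$ we have $e^b\le q$, so $\|g(0)\|\le\epsilon$. By (3.2) and (i),
$$\tfrac12\tfrac d{dt}\|g\|^2+\langle Dg,g\rangle\le3b\sqrt M\sum_k|k|\|Qg_k\|^2+C\|E\|_\infty\langle\sqrt{N+1}\,g,g\rangle+C\epsilon^2 .$$
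The terms with $|k|\le k_*$ total at most $\frac12\langle Dg,g\rangle$. For $|k|>k_*$ we have $e^\psi\le e^{R|k|/2}$, so these terms total at most $C\epsilon^2$ by (i).

Also $\sqrt{N+1}\le\sqrt M+D/c_0$ and $\|E\|_\infty\le C\epsilon e^{-\gamma_1t}$. Hence
$$\tfrac d{dt}\|g\|^2\le C\epsilon\sqrt Me^{-\gamma_1t}\|g\|^2+C\epsilon^2 .$$
On $[0,T]$ this gives $\|g\|\le C\epsilon\sqrt Te^{C\epsilon\sqrt M}\le\epsilon e^{\gamma_1T}$. Therefore $\|\langle U^\nu,e_{M+1}\rangle\|\le\epsilon e^{-6\gamma_1T}$. Interpolating with $\|\partial_x^2U^\nu\|\le C\epsilon$ proves (iii).

(iv) By (i) and (2.4), $\|a^*V(s)\|\le\|a^*V(0)\|\le C\epsilon$. If $\nu s\le1$, the weighted bound follows from (2.5) with $k=0$. If $\nu s\ge1$, it follows from (2.2), because $2^Ne^{-P(N)}$ is bounded.

*Removing the cutoff.* Each coefficient $U_{k,n}$ is bounded and locally Lipschitz in $t$, uniformly in $J$. Choose one subsequence $J\to\infty$ along which all coefficients converge locally uniformly, for all of our countably many values of $\nu$. The exponential decay in $k$ lets us pass to the limit in (4.1). The bounds persist by weak lower semicontinuity. For $\nu=0$, (i) shows that $f=\mu+\sqrt\mu\,U^0$ is a smooth solution of (VP) that decays rapidly in $v$. ∎

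## 5. The scheme up to time $T$

The right side of (1.1) is locally Lipschitz on $L^2$. So (1.1) has a unique solution, which continues as long as its $L^2$ norm stays bounded.

**Proposition 10.** *The solution exists on $[0,T]$, and $r=u-\Pi U^\nu$ satisfies $\|r(t)\|\le\epsilon e^{-\gamma_1T}$ there.*

*Proof.* Let $E^r$ be the field generated by $r$. We have $r(0)=0$, $r_{0,0}=0$, and
$$\partial_tr+A\partial_xr+Dr-E^re_1=E^rB\Pi U^\nu+E^\nu Br+E^rBr+\sigma, \tag{5.1}$$
where $\sigma=\sqrt{M+1}\,\partial_x\langle U^\nu,e_{M+1}\rangle e_M$. By Proposition 9(iii), $\|\sigma\|\le C\epsilon\sqrt Me^{-3\gamma_1T}$. We work on the largest interval in $[0,T]$, starting at $0$, on which $\|r\|\le1/M$.

Put $\delta=\sqrt\epsilon$. On functions with $g_{0,0}=0$, define
$$\|g\|_*^2=\sum m_{k,n}|g_{k,n}|^2,\qquad m_{k,0}=\frac1{k^2},\qquad m_{k,n}=\frac1{1+k^2+\delta^2(n-1)}\quad(n\ge1).$$
Note that $\|E^r\|\le\|r\|_*$.

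Consider the contribution of the left side of (5.1) to $\frac12\frac d{dt}\|r\|_*^2$. The filter has a favourable sign. The coupling between $n=0$ and $n=1$, including $E^re_1$, cancels because $m_{k,0}=(1+k^{-2})m_{k,1}$. For $n\ge1$, the coefficient of $|r_{k,n}||r_{k,n+1}|$ is at most
$$|k|\sqrt{n+1}\,(m_{k,n}-m_{k,n+1})=\delta^2|k|\sqrt{n+1}\,m_{k,n}m_{k,n+1}\le\delta\sqrt{m_{k,n}m_{k,n+1}}.$$
These terms therefore contribute at most $\delta\|r\|_*^2$.

We bound the three products on the right side of (5.1) in turn.

* Since $(n+1)m_{k,n+1}\le\delta^{-2}$, we have $\|Bg\|_*\le\delta^{-1}\|g\|$. Hence $\|E^rB\Pi U^\nu\|_*\le C\epsilon\delta^{-1}\|r\|_*$.
* Since $m_{k,n+1}\le2\langle l\rangle^2m_{k-l,n}$,
$$\|E^\nu Br\|_*\le C\sqrt M\sum_l\langle l\rangle|E^\nu_l|\,\|r\|_*\le C\epsilon\sqrt Me^{-\gamma_1t}\|r\|_* .$$
* Since $\sum_k\langle k\rangle^{-2}<\infty$,
$$\|E^rBr\|_*\le C\sqrt M\|E^r\|\|r\|\le CM^{-1/2}\|r\|_* .$$

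Altogether,
$$\tfrac d{dt}\|r\|_*\le d(t)\|r\|_*+\|\sigma\|,\qquad d(t)=C\big(\sqrt\epsilon+\epsilon\sqrt Me^{-\gamma_1t}+M^{-1/2}\big).$$
For small $\epsilon$ and large $M$, $\int_0^Td(t)\,dt\le\gamma_1T/2$. It follows that $\|r\|_*\le\epsilon e^{-2\gamma_1T}$.

The plain $L^2$ estimate for (5.1) is
$$\tfrac d{dt}\|r\|\le d(t)\|r\|+C\sqrt M\|r\|_*+\|\sigma\|.$$
It gives $\|r\|\le\epsilon e^{-\gamma_1T}<1/M$. So the interval is all of $[0,T]$. ∎

Since $(\gamma_1-\gamma)T=90\lambda\sqrt M$, we have $e^{-\gamma_1T}\le C\nu e^{-\gamma t}$ for $t\le T$. Propositions 9 and 10 now prove (a), (b) and the first bound in (c) on $[0,T]$, with $\rho=\rho^0$.

## 6. The scheme after time $T$

Put $\Theta=e^{27\lambda\sqrt M}$. By Proposition 6,
$$\|S_k^M(t)\|\le\Theta e^{-\gamma_1t}\qquad(t\ge0,\ k\neq0). \tag{6.1}$$
By (2.3) and $|k|T\le|\eta|+|\eta+kT|$,
$$\|\Pi U^\nu_k(T)\|\le6e^{6\lambda\sqrt M-\lambda|k|T}\|e^{\lambda|Y+kT|}U_k^\nu(T)\|.$$
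Propositions 9(i) and 10 therefore give
$$\alpha:=\|u_{\ne}(T)\|\le C\epsilon e^{6\lambda\sqrt M-\gamma_1T}=C\epsilon\,\Theta^{-3}e^{-3\lambda\sqrt M}e^{-\gamma T}. \tag{6.2}$$
Define
$$\Phi(t)=\sup_{0\le s\le t}e^{\gamma s}\|\rho^M(T+s)\|,\qquad\Psi(t)=\sup_{0\le s\le t}e^{\gamma s}\|u_{\ne}(T+s)\|.$$
We work on the largest interval on which $\Psi\le(M\Theta)^{-1}$.

The spatial mean solves $\dot u_0+Du_0=(EBu_{\ne})_0$. Hence $u_0(T+s)=\Pi V(s)+h(s)$, where
$$\|h\|\le\|r(T)\|+C\sqrt M\Psi^2\le C(M\Theta)^{-1}. \tag{6.3}$$
Since $B\Pi=\Pi a^*$, Duhamel's formula gives, for $k\neq0$,
$$\begin{aligned}\rho_k^M(T+t)={}&\langle S_k^M(t)u_k(T),e_0\rangle+\int_0^t\frac{\langle e_1+a^*V(s),S^M_{-k}(t-s)e_0\rangle}{ik}\,\rho^M_k(T+s)\,ds\\&+\int_0^t\big\langle S_k^M(t-s)\,(EB(h+u_{\ne}))_k,\,e_0\big\rangle\,ds.\end{aligned}$$

Put $\tau=t-s$. For $\tau\le\tau_k$, (2.6) and Proposition 9(iv) give
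$$|\langle V(s),a\varphi_k(\tau)\rangle|\le C\epsilon\langle k\tau\rangle e^{-\lambda|k|\tau}.$$
Combine this with (2.7) and (3.4). Uniformly in $k$ and $s$, the kernel of the first integral differs from $\kappa_k^0(\tau)$ by at most
$$C(\nu+\epsilon)\langle\tau\rangle e^{-\gamma_1\tau}+Ce^{-c\sqrt M\tau}.$$
By (6.1) and (6.3), the second integral has $\ell^2_k$ norm at most $CM^{-1/2}\Phi e^{-\gamma t}$. Lemma 5 now yields
$$\Phi\le C\Theta\alpha+C(\nu+\epsilon+M^{-1/2})\Phi,$$
so $\Phi\le C\Theta\alpha$.

The right side of (1.1) has norm at most $C\sqrt M\|\rho^M\|$. By Duhamel's formula, (6.1) and (6.2),
$$\Psi\le\Theta\alpha+C\sqrt M\Theta\Phi\le C\sqrt M\Theta^2\alpha\le\epsilon(2M\Theta)^{-1}e^{-\gamma T}.$$
This improves the assumed bound. The solution is therefore global, and
$$\|u_{\ne}(t)\|\le\epsilon\Theta^{-1}e^{-\gamma t}\qquad(t\ge T).$$
With (6.3) and Proposition 9(iv), this proves (a) and (c) for $t\ge T$. Part (b) follows too, because $\Theta^{-1}\le C\nu$ and $\|\rho^0(t)\|\le C\epsilon e^{-\gamma_1t}\le C\nu\epsilon e^{-\gamma t}$ for $t\ge T$. Theorem 1 is proved. ∎

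## 7. Spectral gaps and optimality

**Proof of Theorem 2.** The bounds on $\lambda_M^{(0)}$ follow from Proposition 6 and $\|D\Pi\|\le C\sqrt M$.

Let $\kappa^M_k(t)=(ik)^{-1}\langle S_k^M(t)e_1,e_0\rangle$. On the half-plane $\operatorname{Re}\omega\ge-\frac32\gamma_L$, the matrix $\omega-L_k$ is invertible, and
$$\det\big(\omega-L_k-(ik)^{-1}e_1e_0^{\mathsf T}\big)=\det(\omega-L_k)\,\big(1-\hat\kappa^M_k(\omega)\big).$$
By (2.7) and (3.4), uniformly in $k$ and on this half-plane,
$$1-\hat\kappa_k^M(\omega)=1+k^{-2}Z(\omega/|k|)+O(M^{-1/2}).$$
For $|k|\ge2k_0$, Lemma 5 shows that this function has no zeros there.

For $|k|=k_0$, Proposition 6 improves the error to $O(\nu)$. The limiting function has finitely many zeros in each right half-plane, all simple, and tends to $1$ at infinity there. Choose $\gamma_2\in(\gamma_L,\frac32\gamma_L)$ so that no zero lies on $\operatorname{Re}\omega=-\gamma_2$. By Rouché's theorem, the eigenvalues to the right of this line correspond bijectively to those zeros, at distance $O(\nu)$. The rightmost zeros have real part $-\gamma_L$. ∎

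**Proof of Theorem 3.** For this datum only positive Fourier modes occur, so the mode $k=k_0$ solves the linearized equation.

Put $s^M(t)=\langle S_k^M(t)e_0,e_0\rangle$. Then $\rho_k^M=\epsilon's^M+\kappa_k^M*\rho_k^M$ and $\dot s^M=k^2\kappa_k^M$. Hence
$$\hat\rho^M_k(\omega)=\epsilon'\frac{k^2\hat s^M(\omega)}{k^2+1-\omega\hat s^M(\omega)}. \tag{7.1}$$
The same formula holds for (VP), with $s^0(t)=e^{-k^2t^2/2}$. Its denominator is then $k^2+Z(\omega/k)$, and the numerator cannot vanish where the denominator does. So $\hat\rho_k$ has a pole with real part $-\gamma_L$. Since $\rho^M_k\to\rho_k$ pointwise, no uniform decay rate can exceed $\gamma_L$.

Now let $s^\nu(t)=\langle S_k(t)e_0,e_0\rangle$. For fixed $\omega>0$, Proposition 6 gives $\hat s^M(\omega)-\hat s^\nu(\omega)=O(e^{-c\sqrt M})$. By Duhamel's formula,
$$\frac{s^0(t)-s^\nu(t)}\nu=\int_0^t\langle P(N)e^{-ik\tau X}e_0,\varphi_k(t-\tau)\rangle\,d\tau .$$
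This is bounded by $C\langle t\rangle^{2p+1}$ for all $t$. As $\nu\to0$, Duhamel's formula also gives $\varphi_k(t)\to e^{iktX}e_0$. The quotient therefore converges to
$$\mathcal J(t)=\int_0^te^{-k^2(\tau^2+(t-\tau)^2)/2}\sum_nP(n)\frac{(-k^2\tau(t-\tau))^n}{n!}\,d\tau .$$
Let $n_0$ be the least $n$ with $P(n)\ne0$. As $t\to0$, $\mathcal J(t)$ is asymptotic to a nonzero multiple of $t^{2n_0+1}$. So $\hat{\mathcal J}(\omega)\ne0$ for some $\omega>0$, and at this point
$$\hat s^M(\omega)=\hat s^0(\omega)-\nu\hat{\mathcal J}(\omega)+o(\nu).$$
The right side of (7.1) is a nondegenerate Möbius function of $\hat s^M(\omega)$. Hence
$$\sup_t|\rho_k^M(t)-\rho_k(t)|\ge\omega\,|\hat\rho_k^M(\omega)-\hat\rho_k(\omega)|\ge c\epsilon'\nu. \qquad∎$$
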